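\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Oind}{O_{\mathrm{ind}}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Batched Pandora's Box with an Arbitrarily Small Discount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Batched Pandora's Box problem of Dughmi, Kalayci, Livanos, and Prasad, a
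searcher opens up to $k$ boxes at a time and pays a setup cost for each round.
Deciding whether the optimum is positive is NP-hard, so algorithms are evaluated
with discounted costs. The known algorithms obtain about $0.524$ of the optimum
while paying about $0.524$ of their costs for non-reusable boxes, and nearly all
of the optimum while paying $1-1/e$ of their costs for reusable boxes. We show
that any positive discount suffices. In both models, and for every $\eps>0$, a
deterministic algorithm running in time $g(\eps)\poly(|I|)$ obtains the
\emph{entire} value of the optimal adaptive policy while paying a $1-\eps$
fraction of its costs. Capacities are respected exactly and there is no additive
loss. We also show that $g$ cannot be polynomial in $1/\eps$ unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A laboratory screening compounds, or an inference system drawing candidate
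answers from language models, pays for every trial and keeps only the best
result. If trials are run one at a time, Weitzman's index rule for the Pandora's
Box problem \cite{weitzman} says which to run and when to quit. Often, though,
they are run in rounds of limited size, and each round has an overhead of its own.

Dughmi, Kalayci, Livanos, and Prasad \cite{dklp} formalized this as
\emph{Batched Pandora's Box}. Box $i$ hides an independent reward $V_i$ and costs
$c_i$ to open. A round opens at most $k$ boxes and costs an additional $T$. Boxes
are either \emph{non-reusable}, or \emph{reusable}, in which case each opening
gives a new sample. In both models it is NP-hard to tell whether any policy has
positive value \cite{dklp}. They therefore evaluate a policy $\pi$, with best
reward $M_\pi$ and total cost $C_\pi$, by
\[
 \val_\lambda(\pi)=\E[M_\pi]-\lambda\,\E[C_\pi].
\]
Write $\OPT_\lambda$ for the best value of $\val_\lambda$ over all adaptive
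policies. An $(\alpha,\lambda)$ guarantee asks for
$\val_\lambda(\widehat\pi)\ge\alpha\OPT_1$, up to an arbitrarily small additive
error. Larger $\alpha$ and $\lambda$ are better.

\subsection{Our Contributions}

The results of \cite{dklp} leave a gap between constant discounts, where
algorithms exist, and no discount, where the problem is NP-hard. We close it by
answering three questions.

\paragraph{Where is batching difficult?}
Only at the scale of the setup cost. If the search is expensive compared with
$T$, one can cut Weitzman's order into chunks and let the discount pay for the
waste. We reduce every other non-reusable instance to one with a \emph{core} of
boxes costing $T\poly(1/\eps)$ in total, on which it suffices to compete with
policies of $\poly(1/\eps)$ rounds (Theorem~\ref{thm:core}).

\paragraph{How large a discount is needed?}
Any positive discount is enough, and no fraction of the optimum has to be given
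up. Theorems~\ref{thm:nr} and~\ref{thm:r} give deterministic algorithms with
\[
 \val_{1-\eps}(\widehat\pi)\ \ge\ \OPT_1 .
\]
Both are efficient polynomial-time approximation schemes (EPTAS): the exponent of
the input length $|I|$ does not depend on $\eps$. To our knowledge, the best
earlier guarantees are those of \cite{dklp}.
\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{dklp} & This paper & Our running time\\ \hline
Non-reusable & $\approx(0.524,\,0.524)$ & $(1,\,1-\eps)$ & $g(\eps)\poly(|I|)$\\
Reusable & $(1,\,1-1/e)$ & $(1,\,1-\eps)$ & $2^{\poly(1/\eps)}\poly(|I|)$
\end{tabular}
\end{center}
The non-reusable guarantee is our main result. Its difficulty lies in
$\alpha=1$: every error must be paid for by the discount on costs, although
rewards may be exponentially larger than costs and spread over many scales. Our
$g$ is a tower of exponentials of fixed height, so this result settles
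approximability but does not give a practical method.

\paragraph{Can the dependence on $\eps$ be polynomial?}
Not unless $\mathrm{P}=\mathrm{NP}$, in either model and for any $\alpha>0$.
Under the Exponential Time Hypothesis (ETH), time
$2^{o(\eps^{-1/3})}\poly(|I|)$ is impossible as well (Theorem~\ref{thm:hard}).
The reusable running time is thus optimal up to the power of $1/\eps$ in the
exponent.

\subsection{Related Work}

\paragraph{Pandora's Box.}
The two models, the benchmark, and the reduction of the reusable problem to a
threshold search are due to \cite{dklp}. We use Weitzman's theorem
\cite{weitzman} in the capped-value form of Kleinberg, Waggoner, and Weyl
\cite{kww}. Approximation schemes are known for nonobligatory inspection
\cite{fll,bc,bhl}. That problem has no setup costs, and ordinary multiplicative
approximation is possible there.

\paragraph{Approximation schemes for stochastic probing.}
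The idea of replacing a policy by a decision tree of constant size, whose nodes
are described by a few additive statistics, comes from Bhalgat, Goel, and Khanna
\cite{bgk}, Li and Yuan \cite{ly}, and Fu, Li, and Xu \cite{flx}. Segev and
Singla \cite{ss} turn it into an EPTAS for adaptive ProbeMax through a
multidimensional assignment problem. Our Lemma~\ref{lem:assign} is a
deterministic, two-sided variant of their assignment theorem. Our reusable
algorithm discretizes values in the manner of the schemes for non-adaptive
ProbeMax \cite{chen,mnpr,ss}. All these schemes lose an $\eps$ fraction of the
expected reward, which can be far more than the $\eps$ fraction of the expected
cost that we may lose.

\paragraph{Testing in batches.}
In batch testing of series systems, one pays setup and item costs to find a
faulty component or certify that there is none. Segev and Shaposhnik \cite{sesh}
give a PTAS. Cutting a sequential order into batches, as we do in
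Lemma~\ref{lem:chunk}, is a technique from this literature \cite{ggn,txn}. Our
main theorem implies an EPTAS for batch testing, even with batch capacities
(Corollary~\ref{cor:testing}).

\section{Preliminaries}

\paragraph{Model.}
The rewards $V_1,\dots,V_n$ are independent and non-negative. We write $a\vee b$
for $\max\{a,b\}$, and set
\[
 F_i(t)=\Pr[V_i\le t],\qquad \bar F_i=1-F_i,\qquad
 \phi_i(t)=\E(V_i-t)^+ .
\]
For $S\subseteq[n]$, let $X_S=\max_{i\in S}V_i$ with $X_\varnothing=0$, let
$F_S=\prod_{i\in S}F_i$, and let $c(S)=\sum_{i\in S}c_i$. A non-reusable batch is
a nonempty set $B$ of at most $k$ unopened boxes, and costs $T+c(B)$. A reusable
batch is a nonzero vector $\vec a\in\mathbb Z_{\ge0}^n$ with
$\|\vec a\|_1\le k$. It costs $K(\vec a)=T+\sum_ia_ic_i$, and $X_{\vec a}$ is the
best of its samples. As in \cite{dklp}, reusable boxes have $c_i>0$. The
\emph{incumbent} is the best value seen so far, initially $0$.

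In the non-reusable model, $O$ denotes the random set of boxes that a policy
opens. Given any history, the unopened values keep their product distribution. If
an event $\mathcal A$ and a random variable $Y$ are determined by the policy's
coins and the values of boxes other than $i$, then
\begin{equation}\label{eq:na}
 \E[\one_{\mathcal A}(V_i-Y)^+]=\E[\one_{\mathcal A}\,\phi_i(Y)].
\end{equation}
The event $\{i\in O\}$ is of this kind.

\paragraph{Weights and indices.}
In the non-reusable model we assume without loss that $k\le n$, and when $T>0$ we
choose units so that $T=1$. The \emph{weight} of box $i$ is $w_i=c_i+1/k$. A set
$S$ of any size can be opened for $K(S)=\lceil|S|/k\rceil+c(S)$, and
$w(S)\le K(S)\le w(S)+1$. Every policy pays at least $w(O)$. Define
$\sigma_i\in\mathbb R$ by $\phi_i(\sigma_i)=w_i$, and let
$\kappa_S=0\vee\max_{i\in S}\min\{V_i,\sigma_i\}$. The \emph{index rule} on a set
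$U$ scans $U$ by non-increasing $\sigma_i$, and opens boxes as long as the
incumbent is below the next index.

\begin{fact}[\cite{weitzman,kww}]\label{fact:weitz}
Starting from incumbent $m\ge0$, every policy on unopened boxes $U$ satisfies
$\E[(m\vee X_O)-w(O)]\le\E[m\vee\kappa_U]$. The index rule attains equality.
\end{fact}

For reusable batches, let $f_\tau(\vec a)=\E(X_{\vec a}-\tau)^+$.

\begin{fact}[{\cite[Theorem 3.3]{dklp}}]\label{fact:index}
If a reusable instance has $\OPT_1>0$, then some feasible batch $\vec a^\star$
satisfies $f_{\OPT_1}(\vec a^\star)=K(\vec a^\star)$.
\end{fact}

When $T=0$, singleton batches suffice and an index policy solves either model
exactly \cite[Observation 2.3 and Theorem 3.3]{dklp}. We assume $T>0$ from now on.

\paragraph{Computational considerations.}
Distributions have explicitly listed finite supports, with largest value
$V_{\max}$. All numbers are rational and written in binary, and $k=\infty$ is
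allowed. Algorithms and the policies they return are deterministic, and time
bounds also cover the computation of each decision of the policy. Policies used
only in the analysis may be randomized.

\begin{fact}[Lenstra \cite{lenstra}]\label{fact:lenstra}
For a rational mixed-integer linear program with $p$ integer variables, one can
find a feasible point, or decide that there is none, in time bounded by a
function of $p$ times a fixed polynomial in the length of the program.
\end{fact}

\section{Structural Observations}

This section concerns non-reusable boxes with $T=1$. We first deal with long
searches and then describe what remains. The proofs are in
Appendix~\ref{app:structure}.

\subsection{Long Searches: The Index Rule in Chunks}

Fix $b>0$ and sort $U$ as the index rule does. Cut the list greedily into maximal
runs of weight at most $b$, where a box heavier than $b$ forms a run by itself.
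The \emph{$b$-chunked rule} opens the whole next run $S$, at cost $K(S)$, as long
as the incumbent is below the index of the first box of $S$.

\begin{lemma}[Chunking]\label{lem:chunk}
Let $\Oind$ be the set opened by the index rule from a given incumbent. On every
realization, the $b$-chunked rule opens a superset of $\Oind$ and pays at most
$(1+2/b)\,w(\Oind)+b+2$.
\end{lemma}

With $b=4/\eps$, the discount absorbs the factor $1+2/b$. The remaining loss is
$O(1/\eps)$ setup costs. It matters only for short searches, which is where
consecutive batching was shown to fail in \cite{dklp}.

\subsection{Short Searches: A Cheap Core}

\begin{definition}[Tame Instances]
Let $L\ge2$ be an integer. An instance with $T=1$ is \emph{$L$-tame} if it comes
with a partition of its boxes into a \emph{core} $P$ and \emph{fillers} $Q$ such
that
\[
 K(P)\le L,\qquad F_P(L)\ge 1/L,\qquad \phi_i(L)\le w_i\quad\text{for all }i\in Q .
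\]
An \emph{$\eta$-solution} is a policy $\pi'$ together with a number
$v\le\val_1(\pi')$, such that $v\ge\val_1(\pi)-\eta$ for every policy $\pi$ whose
total cost never exceeds $L$.
\end{definition}

\begin{theorem}[Core Reduction]\label{thm:core}
Let $1/\eps\ge2$ be an integer. There are an integer $L=\poly(1/\eps)$ and a
polynomial-time procedure that, given a non-reusable instance, requests an
$(\eps/2)$-solution of at most one $L$-tame instance and returns a policy with
$\val_{1-\eps}(\widehat\pi)\ge\OPT_{1+\eps}$.
\end{theorem}

The core consists of the boxes whose index exceeds a low quantile of
$\kappa_{[n]}$. The index rule opens all of them with non-negligible probability,
so in a short search they must be cheap. Values far below the quantile can be
ignored, because the chunked rule is available as a fallback.

\section{Hardness Results}

The reductions of \cite{dklp} set a linear cost against a concave success
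probability, so that a batch is profitable only if one large number hits a
target. Their \textsc{Subset Product} instances have an exponentially small
relative gap. We apply the same idea at many value levels at once, with one small
number per level, and obtain an inverse-polynomial gap.

\begin{theorem}[No Fully Polynomial Scheme]\label{thm:hard}
Fix $\alpha>0$ and either model, with $k$ part of the input or $k=\infty$. An
algorithm guaranteeing $\val_{1-\eps}(\widehat\pi)\ge\alpha\OPT_1$ cannot run in
time $\poly(|I|,1/\eps)$ unless $\mathrm{P}=\mathrm{NP}$. It cannot run in time
$2^{o(\eps^{-1/3})}\poly(|I|)$ unless ETH fails.
\end{theorem}

The proof, by reduction from \textsc{Exact Cover}, is in
Section~\ref{sec:hardproof}.

\section{Bi-criteria Approximation Results}

\subsection{Non-Reusable Boxes}

By Theorem~\ref{thm:core}, it remains to solve tame instances to within a small
fraction of one setup cost. Their rewards are still unbounded, so we cannot
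simply round values to a fixed grid. We proceed in four steps.

First, we measure a policy against the best value in the core. This replaces the
objective by a bounded score. The score has a gain from fillers that beat the
core, and a penalty for core boxes left unopened.

Second, a higher incumbent lowers both the gain and the penalty, so the optimal
score is not monotone in the incumbent. We show that a near-optimal policy needs
only a set of fillers of bounded total weight, over its whole decision tree. The
score is then monotone up to one bounded correction.

Third, monotonicity lets us round the incumbent to boundedly many quantiles of the
core, however far apart they lie. This gives a decision tree of bounded size.

Fourth, the score of such a tree is nearly determined by boundedly many sums over
boxes. We match these sums approximately while keeping all capacities exact.

\begin{theorem}[Additive Scheme for Tame Instances]\label{thm:tame}
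For every integer $1/\eta\ge2$, a $12\eta$-solution of an $L$-tame instance can
be computed in time $g_0(L,\eta)\poly(|I|)$, for a computable function $g_0$.
\end{theorem}

Section~\ref{sec:tameproof} contains the proof. Our main result follows.

\begin{theorem}[Non-Reusable Guarantee]\label{thm:nr}
There is a deterministic algorithm that, given a non-reusable instance and
$\eps\in(0,1)$, runs in time $g(\eps)\poly(|I|)$ for a computable function $g$,
and returns a policy with $\val_{1-\eps}(\widehat\pi)\ge\OPT_1$.
\end{theorem}

\begin{proof}
Let $\eps'=1/\lceil2/\eps\rceil$ and divide $T$ and all $c_i$ by $1+\eps'$. Apply
Theorem~\ref{thm:core} with $\eps'$, and answer its request by
Theorem~\ref{thm:tame} with $\eta=\eps'/24$. In terms of the original costs, the
result satisfies $\val_\lambda(\widehat\pi)\ge\OPT_1$ for
$\lambda=(1-\eps')/(1+\eps')\ge1-\eps$.
\end{proof}

Since no reward is lost, the theorem also applies to pure cost minimization.

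\begin{corollary}[Batch Testing]\label{cor:testing}
Suppose component $i$ is faulty independently with probability $p_i>0$, and
testing a set $B$ of at most $k$ components costs $T+c(B)$. There is an EPTAS for
minimizing the expected cost of testing until a fault is found or no component
remains.
\end{corollary}

\begin{proof}
Let $V_i=\max_j(T+c_j)/p_j$ if $i$ is faulty, and $V_i=0$ otherwise. Modify the
policy of Theorem~\ref{thm:nr} to stop at the first fault, and to continue with
single tests wherever it would quit early. Neither change lowers $\val_{1-\eps}$.
All complete testing policies have expected reward $\E X_{[n]}$, so the expected
cost of ours is at most $1/(1-\eps)$ times the minimum.
\end{proof}

\subsection{Reusable Boxes}

We keep the threshold search of \cite{dklp}. In place of its LP and slot
rounding, which lose the factor $1-1/e$, we use the following test. It enumerates
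a few influential samples and chooses the others by a linear program with few
rows.

\begin{lemma}[Threshold Test]\label{lem:test}
Let $1/\eps$ be an integer and $\tau\ge0$. In time $2^{\poly(1/\eps)}$ times a
polynomial in the length of $(I,\tau)$, one can either return a feasible batch
with $f_\tau(\vec a)\ge(1-\eps/2)K(\vec a)$, or correctly report that no feasible
batch has $f_\tau(\vec a)\ge K(\vec a)$.
\end{lemma}

\begin{theorem}[Reusable Guarantee]\label{thm:r}
There is a deterministic algorithm that, given a reusable instance and
$\eps\in(0,1)$, runs in time $2^{\poly(1/\eps)}\poly(|I|)$ and returns a policy
with $\val_{1-\eps}(\widehat\pi)\ge\OPT_1$.
\end{theorem}

Both statements are proved in Section~\ref{sec:reuseproof}.

\section{Proofs of Hardness Results}\label{sec:hardproof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\textsc{Exact Cover} asks whether some of the given nonempty sets
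$S_1,\dots,S_n\subseteq[u]$ partition $[u]$, where $u\ge2$. It is NP-hard. The
standard reduction from 3-SAT uses one element for each variable, clause, and
literal occurrence. Hence ETH and the sparsification lemma \cite{ipz} exclude
time $2^{o(u)}\poly(n)$.

\emph{Distributions.}
Let $q=1-1/u$ and $e_{ij}=|S_i\cap\{j,\dots,u\}|$. Box $i$ takes values in
$\{0,\dots,u\}$, with $F_i(j-1)=q^{e_{ij}}$ for $j\in[u]$. This is a distribution
because $e_{ij}$ is non-increasing in $j$. Take $k=n$ or $k=\infty$. In either
model, describe a batch by its multiplicities $\vec a$, and put
$E_j=\sum_ia_ie_{ij}$. Then $\E X_{\vec a}=\sum_j(1-q^{E_j})$. Element $j$ is
covered $E_j-E_{j+1}$ times, where $E_{u+1}=0$. So $\vec a$ is an exact cover if
and only if $E_j=E_j^\star:=u-j+1$ for all $j$.

\emph{Costs.}
Let $\beta=1/(12u^2)$, $s_j=(q^{E_j^\star-1}-q^{E_j^\star+1})/2$, and
$\psi_j(x)=1-q^x-s_jx$. Direct calculation gives
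\[
 \psi_j(E_j^\star)-\psi_j(E_j^\star\pm1)=\tfrac12\,q^{E_j^\star-1}(1-q)^2\ge2\beta,
\]
using $q^{u-1}\ge1/e$. By concavity, $\psi_j(x)\le\psi_j(E_j^\star)-2\beta$ for
every integer $x\ne E_j^\star$. Taking $x=0$ shows $\psi_j(E_j^\star)\ge2\beta$.
Thus
\[
 c_i=\sum_js_je_{ij},\qquad T=\sum_j\psi_j(E_j^\star)-\beta
\]
are positive rationals of polynomial length, and
\[
 \E X_{\vec a}-K(\vec a)=\beta-\sum_j\bigl(\psi_j(E_j^\star)-\psi_j(E_j)\bigr).
\]

\emph{The gap.}
Let $\eps=1/(13u^3)$. If an exact cover exists, then $\OPT_1\ge\beta$, and the
algorithm must open a batch. Otherwise every batch has
$K(\vec a)\ge\E X_{\vec a}+\beta$. Since $\E X_{\vec a}\le u$ and
$\eps(u+\beta)<\beta$, we get $(1-\eps)K(\vec a)>\E X_{\vec a}$. A policy's
reward is at most the sum of its batch maxima, so every policy that opens a batch
has $\val_{1-\eps}<0$. The algorithm must then open nothing. Its first decision
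therefore solves \textsc{Exact Cover}, which proves both claims.
\end{proof}

\section{Proofs of Bi-criteria Approximation Results}

\subsection{Proof of Theorem~\ref{thm:tame}: Non-reusable boxes}
\label{sec:tameproof}

Fix an $L$-tame instance. In this subsection, \emph{bounded} means at most a
computable function of $L$ and $\eta$. Set
\[
 \Lambda=L+L^2/\eta,\qquad \Delta=L+(\Lambda+1)^2/\eta,\qquad Y=X_P\vee\Delta .
\]
For $\xi>0$, define the \emph{$\xi$-grid} $\Delta=t_0<\dots<t_q<t_{q+1}=\infty$
as follows: $t_{j+1}$ is the least $t$ with $F_P(t)>(1+\xi)F_P(t_j)$, or $\infty$
if there is none. Tameness gives $q\le\log_{1+\xi}L$. Each $F_i$ is
non-decreasing, so
\begin{equation}\label{eq:grid}
 F_U(t_j)\le F_U(t)\le(1+\xi)F_U(t_j)
 \qquad\text{for all }U\subseteq P,\ t\in[t_j,t_{j+1}).
\end{equation}
Using $b-a\le\ln(b/a)$ for $0<a\le b\le1$, we also have
\begin{equation}\label{eq:rare}
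 \sum_{i\in P}\Pr[t_j<V_i<t_{j+1}]\le\ln\frac{F_P(t_{j+1}^-)}{F_P(t_j)}\le\xi .
\end{equation}

\paragraph{Step 1: A bounded score.}
If $V_i\le\Delta$, let $\widetilde V_i$ be $V_i$ rounded down to a multiple of
$\eta$. If $V_i>\Delta$, let $\widetilde V_i=V_i$ for core boxes and
$\widetilde V_i=\Delta$ for fillers. Write $\widetilde X_S$ for the maximum of
these values over $S$. From now on the incumbent is $m=\widetilde X_O$. Define
\[
 G(O,m)=\sum_{i\in O\cap Q}\int_{m\vee\Delta}^\infty F_{P\setminus O}(t)\bar F_i(t)\,dt,
 \qquad
 R(O,m)=\int_{m\vee\Delta}^\infty\bigl(1-F_{P\setminus O}(t)\bigr)\,dt .
\]
Put $y=m\vee\Delta=X_{O\cap P}\vee\Delta$, so that $Y=y\vee X_{P\setminus O}$.
Given the history, $G$ is the conditional expectation of
$\sum_{i\in O\cap Q}\phi_i(Y)$, and $R$ is that of $Y-y$. In particular
$0\le G\le w(O)$. The \emph{score} of a policy with final state $(O,m)$ is
\[
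 \Phi(\pi)=\E[\Gamma(O,m)-C_\pi],\qquad
 \Gamma(O,m)=\min\{m,\Delta\}+G(O,m)-\min\{L,R(O,m)\}.
\]
Let $\pi^+$ be the policy that runs $\pi$ and then, if $R(O,m)>L$, opens the rest
of the core. Let $z_0=\E[Y-\Delta]$.

\begin{lemma}[Score and Value]\label{lem:score}
If $w(O)\le\Lambda+1$ on every run of $\pi$, then
\[
 \val_1(\pi)\le z_0+\Phi(\pi)+2\eta
 \qquad\text{and}\qquad
 \val_1(\pi^+)\ge z_0+\Phi(\pi)-\eta .
\]
\end{lemma}

\begin{proof}
Let $N=X_{O\cap Q}$. A filler has $\bar F_i(\Delta)\le w_i/(\Delta-L)$ by
Markov's inequality, so
\begin{equation}\label{eq:spike}
 \Pr[N>\Delta]\le\sum_{i\in Q}\Pr[i\in O]\,\bar F_i(\Delta)\le\frac{\eta}{\Lambda+1}.
\end{equation}
Since $X_O\vee\Delta=y\vee N$ and $y\le Y$, on every run
\begin{equation}\label{eq:split}
 X_O=\min\{X_O,\Delta\}+(Y-\Delta)+(N-Y)^+-\bigl(Y-(y\vee N)\bigr)^+ .
\end{equation}
The first term lies between $\min\{m,\Delta\}$ and $\min\{m,\Delta\}+\eta$. The
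second has mean $z_0$.

The third term is at most $\sum_{i\in O\cap Q}(V_i-Y)^+$, which has mean $\E G$
by \eqref{eq:na}. For a lower bound, order the opened fillers by round, and
within a round by number. Let $\mathcal A_i$ be the event that filler $i$ is
opened and no earlier filler exceeds $\Delta$. At most one of the terms
$\one_{\mathcal A_i}(V_i-Y)^+$ is nonzero, and $\mathcal A_i$ agrees with
$\{i\in O\}$ when $N\le\Delta$. By \eqref{eq:na} and \eqref{eq:spike},
\[
 \E(N-Y)^+\ge\sum_{i\in Q}\E[\one_{\mathcal A_i}\phi_i(Y)]
 \ge\E G-(\Lambda+1)\Pr[N>\Delta]\ge\E G-\eta .
\]

The subtracted term in \eqref{eq:split} has conditional mean at most $R$, with
equality when $N\le\Delta$. Its mean is therefore at least
$\E\min\{L,R\}-L\Pr[N>\Delta]\ge\E\min\{L,R\}-\eta$. This proves the first
inequality. Opening the rest of the core costs at most $L$ and yields a reward of
at least the sum of the first three terms of \eqref{eq:split}. So, relative to
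that sum, $\pi^+$ loses at most $\min\{L,R\}$ in conditional expectation. This
proves the second inequality.
\end{proof}

\paragraph{Step 2: Few fillers suffice.}
Once the incumbent exceeds $\Delta$, fillers no longer affect it, and each adds
at most $1/k$ to the score. We use this to draw them from a few fixed pools.

\begin{lemma}[Filler Pools]\label{lem:pool}
There is a bounded $W=W(L,\eta)$ with the following property. For every policy
$\pi$ whose cost never exceeds $L$, there are a set $Q_0\subseteq Q$ with
$w(Q_0)\le W$ and a policy $\pi_1$ with $\Phi(\pi_1)\ge\Phi(\pi)-5\eta$ that
always uses at most $L$ batches and has $O\subseteq P\cup Q_0$ and
$w(O)\le\Lambda$.
\end{lemma}

\begin{proof}
Maximizing $\Phi$ subject to the cost bound is a finite Markov decision problem,
whose state consists of $O$, $m$, and the number of batches used. So we may
assume that $\pi$ is deterministic and looks only at the successive incumbents.
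Each run has at most $L$ batches, at most $Lk$ boxes, and weight at most $L$.

Call a decision node \emph{low} if $m\le\Delta$ and \emph{high} otherwise. On
every run the low nodes come first. There are at most $(\Delta/\eta+2)^L$ low
nodes. Put all their fillers into $Q_0$.

By the description of $G$ as a conditional expectation, fillers enter the terms
$G$ and $c(O)$ of the score through $\E\sum_{i\in O\cap Q}(\phi_i(Y)-c_i)$. A
filler $i$ opened at a high node $(O,m)$ leaves the incumbent and $R$ unchanged.
Its conditional contribution to this sum is
\[
 u(i)=\int_m^\infty F_{P\setminus O}(t)\bar F_i(t)\,dt-c_i\ \le\ w_i-c_i=1/k .
\]

\emph{The pools.}
Let $Q'=\{i\in Q:w_i\le L/(\eta k)\}$, $\xi_0=\eta^2/(2L^2)$, and
$\beta=\eta/(Lk)$. Let $\mathcal N$ be the family of functions
$[\Delta,\infty)\to\xi_0\mathbb Z\cap[0,1]$ that are constant on each interval
$[t_j,t_{j+1})$ of the $\xi_0$-grid. Its size is bounded. For $f\in\mathcal N$,
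put
\[
 u_f(i,m)=\int_m^\infty f(t)\bar F_i(t)\,dt-c_i\ \le\ 1/k=(L/\eta)\beta .
\]
By \eqref{eq:grid}, each high node has an $f\in\mathcal N$ that is uniformly
within $2\xi_0$ of $F_{P\setminus O}$. For this $f$ and every $i\in Q'$, we have
$|u(i)-u_f(i,m)|\le2\xi_0w_i\le\beta$.

For $f\in\mathcal N$ and $r\in\{0,\dots,L/\eta\}$, the sets
$\{i\in Q':u_f(i,m)\ge r\beta\}$ shrink as $m$ grows. Order $Q'$ so that they are
all prefixes. The pool $Q_{f,r}$ consists of the first $kL^2/\eta$ boxes in this
order, or of all of $Q'$ if it has fewer. A pool has weight at most $L^3/\eta^2$.
Add all pools to $Q_0$. Then $w(Q_0)$ is bounded.

\emph{The policy.}
The policy $\pi_1$ simulates $\pi$. It opens the same core boxes in the same
rounds, and the same fillers at low nodes, so it sees the same incumbents.
Suppose $\pi$ requests a filler $i$ at a high node with function $f$.
\begin{itemize}
\item If $i\notin Q'$, drop the request. This happens at most $\eta k$ times per
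run and loses at most $1/k$ each time.
\item If $i\in Q'$ and $u_f(i,m)<0$, drop the request. This loses at most $\beta$.
\item Otherwise let $r=\lfloor u_f(i,m)/\beta\rfloor$. If $i\in Q_{f,r}$, propose
$i$. If not, the pool is full and precedes $i$ in its order, so all its members
$i'$ have $u_f(i',m)\ge r\beta$. Propose a uniformly random member $i'$. Then
$u(i')\ge(r-1)\beta\ge u(i)-3\beta$.
\end{itemize}
Count fillers at low nodes as proposals of themselves. A proposed box takes the
place of the request in the batch unless it was proposed before. In that case it
is dropped, at a further loss of at most $1/k$. Empty batches are skipped.

Condition on the run of $\pi$. Non-random proposals are distinct, and a pair
involving a random proposal coincides with probability at most $\eta/(kL^2)$.
There are at most $(Lk)^2$ pairs, so repetitions lose at most $\eta$ in
expectation. The total loss is at most $\eta+3\beta Lk+\eta=5\eta$. No batch has
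grown, and the substitutes weigh at most $Lk\cdot L/(\eta k)$ in total. Hence
$w(O)\le\Lambda$.
\end{proof}

\paragraph{Step 3: A tree of bounded size.}
Let $\Omega=L+\Delta+\Lambda+W$ and $\xi=\eta/((L+1)\Omega)$, and use the
$\xi$-grid from now on. The \emph{cells} are the singletons
$\{0\},\{\eta\},\dots,\{\Delta\},\{t_1\},\dots,\{t_q\}$ and the open intervals
$(t_j,t_{j+1})$ for $0\le j\le q$. Their number is bounded, and they contain every
possible incumbent. Let $\underline m$ and $\overline m$ be the lower and upper
endpoints of the cell of $m$, and set $G(O,\infty)=0$. Both $G$ and $R$ are
non-increasing in $m$, so
\[
 \widehat\Gamma(O,m):=\min\{m,\Delta\}+G(O,\overline m)-\min\{L,R(O,\underline m)\}
 \ \le\ \Gamma(O,m).
\]

A \emph{plan} is a rooted tree of depth at most $L$. Each internal node $v$ has a
set $B_v$ of at most $k$ boxes and one child per cell, and the sets along any
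root-to-leaf path are disjoint. The plan opens $B_v$ and moves to the child for
the cell of $\widetilde X_{B_v}$. A leaf $\ell$ determines the opened set
$O_\ell$ and the cell of the incumbent, and hence a value $\widehat\Gamma_\ell$.
The \emph{weight} of a plan is $\max_\ell w(O_\ell)$. With $p_\ell$ the
probability of reaching $\ell$, define
\[
 \widehat\Phi=\sum_\ell p_\ell\bigl(\widehat\Gamma_\ell-\operatorname{depth}(\ell)-c(O_\ell)\bigr)
 \ \le\ \Phi .
\]
Empty sets $B_v$ are allowed, and $\widehat\Phi$ charges a setup cost for them too.

\begin{lemma}[Rounding the Incumbent]\label{lem:plan}
For $\pi_1$ as in Lemma~\ref{lem:pool}, some plan of weight at most $\Lambda$ has
$\widehat\Phi\ge\Phi(\pi_1)-\eta$.
\end{lemma}

\begin{proof}
For $O\subseteq P\cup Q_0$ with $w(O)\le\Lambda$ and real $m\ge0$, let
$J_0=\Gamma$ and
\[
 J_r(O,m)=\max\Bigl\{\Gamma(O,m),\
 \max_B\bigl(\E J_{r-1}(O\cup B,m\vee\widetilde X_B)-K(B)\bigr)\Bigr\}.
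\]
Here $B$ ranges over batches in $(P\cup Q_0)\setminus O$ with
$w(O\cup B)\le\Lambda$. Then $J_L(\varnothing,0)\ge\Phi(\pi_1)$ and
$-L\le J_r\le\Delta+\Lambda$. Let $\Psi(m)=\sum_{i\in Q_0}\phi_i(m\vee\Delta)$.
This function is non-increasing, with values in $[0,W]$.

We claim that $J_r(O,m)-\Psi(m)$ is non-decreasing in $m$. For $r=0$, note that
$\Psi-G$ and $R$ are integrals of non-negative functions over
$[m\vee\Delta,\infty)$. For the inductive step, fix $x$ and write
\[
 J_{r-1}(O',m\vee x)-\Psi(m)
 =\bigl[J_{r-1}(O',m\vee x)-\Psi(m\vee x)\bigr]+\min\{0,\Psi(x)-\Psi(m)\}.
\]
Both terms are non-decreasing in $m$, and expectations and maxima preserve this.
The claim follows.

The plan acts as follows. In state $(O,m)$ with $r$ rounds left, it takes the
action attaining $J_r(O,\underline m)$. Suppose this action opens $B$. Put
$x=\underline m\vee\widetilde X_B$ and $h=J_{r-1}(O\cup B,\cdot)-\Psi$. The next
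rounded incumbent is $\underline x$, and
\[
 J_{r-1}(O\cup B,x)-J_{r-1}(O\cup B,\underline x)\le h(x)-h(\underline x).
\]
By \eqref{eq:rare}, $x$ lies in any given open cell with probability at most
$\xi$. The increases of the monotone function $h$ over the open cells sum to at
most $\Omega$. So each round loses at most $\xi\Omega$ in expectation, and the
plan satisfies $\E[\Gamma(O,\underline m)-C]\ge J_L(\varnothing,0)-L\xi\Omega$,
where $C$ is its total cost. Finally,
\[
 \Gamma(O,\underline m)-\widehat\Gamma(O,m)=G(O,\underline m)-G(O,\overline m)
 \le\Psi(\underline m)-\Psi(\overline m),
\]
which has mean at most $\xi W$, again by \eqref{eq:rare}. The total loss is at
most $(L+1)\xi\Omega=\eta$.
\end{proof}

The grid depends on $W$ but not on $Q_0$, so the algorithm does not need to find
$Q_0$.

\paragraph{Step 4: Filling the tree.}
Consider assignments $\alpha$ of $n$ items to $A$ options. A \emph{load} is a sum
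$x(\alpha)=\sum_ix_{i,\alpha(i)}$ with entries $x_{ia}\in[0,\infty]$ that can be
approximated to any precision in polynomial time. An assignment is
\emph{feasible} if the numbers of items taking each option satisfy a given system
of linear inequalities. The grouping of items in the next proof follows
\cite{ss}.

\begin{lemma}[Matching Loads]\label{lem:assign}
Given $d\ge1$ loads and $\gamma\in(0,1)$, one can list, in time
$g_1(A,d,\gamma)$ times a polynomial, feasible assignments with the following
property. For every feasible $\alpha$, some listed $\alpha'$ has
$|e^{-x(\alpha)}-e^{-x(\alpha')}|\le8\gamma$ for all $d$ loads $x$.
\end{lemma}

\begin{proof}
Let $\zeta=\gamma/(d(A+1))$. Replace finite entries by non-negative rationals
within $\gamma/n$. Then cap all entries at $1/\gamma$. Then round each
\emph{large} entry, meaning one that is at least $\zeta$, down to the form
$\zeta(1+\gamma)^p$ with $p$ an integer. Each of these three operations changes
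every $e^{-x(\alpha)}$ by at most $\gamma$. For the last one, use
$e^{-x}-e^{-(1+\gamma)x}\le\gamma xe^{-x}$. It thus suffices to achieve error
$2\gamma$ for the modified loads.

Put two items in the same \emph{class} if their entries agree, for all options
and loads, once the entries below $\zeta$ are replaced by zero. The number of
classes is at most a function of $A,d,\gamma$. Cover $[0,\infty)$ by finitely
many \emph{windows}: closed intervals of length $\gamma$, and
$[1/\gamma,\infty)$. For each choice of one window per load, use
Fact~\ref{fact:lenstra} to look for reals $y_{ia}\ge0$ and integers
$n_{\mathcal Ca}$ such that
\[
 \sum_ay_{ia}=1\ \text{ for each item }i,\qquad
 \sum_{i\in\mathcal C}y_{ia}=n_{\mathcal Ca}\ \text{ for each class }\mathcal C\text{ and option }a,
\]
the counts $\sum_{\mathcal C}n_{\mathcal Ca}$ are feasible, and each
$\sum_{i,a}x_{ia}y_{ia}$ lies in its window. A solution exists for the windows
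containing the loads of $\alpha$. When one is found, fix its integers and take a
vertex $y$ of the remaining polytope.

Form a bipartite graph with an edge between $i\in\mathcal C$ and $(\mathcal C,a)$
whenever $0<y_{ia}<1$, and discard isolated nodes. All degrees are at least two,
since the displayed sums are integers. The perturbations of $y$ on these edges
that preserve the sums form a space of dimension
\[
 \#\text{edges}-\#\text{nodes}+\#\text{components}.
\]
This dimension is at most $d$. Otherwise a nonzero perturbation would also
preserve all loads, and $y$ would not be a vertex. Every component contains a
cycle, so there are at most $d$ components. Each involves one class, and so has
at most $A$ nodes $(\mathcal C,a)$. If the graph has $\nu$ items, then
$d\ge2\nu-(\nu+dA)$, that is, $\nu\le d(A+1)$.

Assign these $\nu$ items integrally in any way that keeps all $n_{\mathcal Ca}$.
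This is possible because, in each class, the residual counts are non-negative
integers summing to the number of fractional items. The result $\alpha'$ is
feasible. The contribution of large entries to each load is unchanged, and that
of the other entries changes by at most $\nu\zeta\le\gamma$. Since $e^{-x}$ varies
by at most $\gamma$ on a window, the error is at most $2\gamma$.
\end{proof}

\begin{lemma}[Finding a Plan]\label{lem:find}
In time $\poly(|I|)$ times a bounded factor, one can find a plan of weight at
most $\Lambda+1$ whose $\widehat\Phi$ is at least that of every plan of weight at
most $\Lambda$, minus $3\eta$.
\end{lemma}

\begin{proof}
There are boundedly many tree shapes. Fix one. The options of a box are the
antichains of internal nodes, including the empty one, and
$B_v=\{i:v\in\alpha(i)\}$. The constraints $|B_v|\le k$ are linear in the option
counts, so feasible assignments are exactly the plans of this shape.

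Write $H_U=-\ln F_U$ and $U_\ell=P\setminus O_\ell$. We use the following
boundedly many loads. For each internal node $v$ and each cell, take $-\ln$ of
the probability that $\widetilde X_{B_v}$ lies in that cell or a lower one. For
each leaf $\ell$, take $c(O_\ell)$, $w(O_\ell)$, and, for $0\le j\le q$,
\[
 H_{\ell j}=H_{U_\ell}(t_j),\qquad
 a_{\ell j}=\int_{t_j}^{t_{j+1}}H_{U_\ell}(t)\,dt,\qquad
 b_{\ell j}=\sum_{i\in O_\ell\cap Q}\int_{t_j}^{t_{j+1}}\bar F_i(t)\,dt .
\]
Each is a sum over boxes of a non-negative term determined by the box and its
option.

Let $\chi(x)=\int_0^1e^{-xs}\,ds$, so that $1-F_U=\chi(H_U)H_U$. By
\eqref{eq:grid}, on $[t_j,t_{j+1})$ both $F_{U_\ell}$ and $\chi(H_{U_\ell})$ lie
between their value at $t_j$ and $1+\xi$ times that value. Hence $G(O_\ell,t_r)$
and $R(O_\ell,t_r)$ lie between $1$ and $1+\xi$ times
\[
 \sum_{j\ge r}e^{-H_{\ell j}}b_{\ell j}
 \qquad\text{and}\qquad
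 \sum_{j\ge r}\chi(H_{\ell j})a_{\ell j},
\]
respectively. Let $\widetilde\Phi$ be obtained from $\widehat\Phi$ by
substituting these sums for $G$ and $R$. On plans of weight at most $\Lambda+1$,
we have $|\widetilde\Phi-\widehat\Phi|\le\xi(\Lambda+1+L)\le\eta$.

On these plans, $\widetilde\Phi$ is a Lipschitz function of the quantities
$e^{-x}$, where $x$ ranges over the loads, with a bounded Lipschitz constant.
Indeed, each $p_\ell$ is a product of at most $L$ differences of such quantities.
The loads $c(O_\ell)$ and $b_{\ell j}$ are at most $\Lambda+1$, and
$H_{\ell j}\le\ln L$. Because $\chi(H_{\ell j})\ge1/L$ and the penalty is capped
at $L$, the load $a_{\ell j}$ enters only through $\min\{a_{\ell j},L^2\}$. On
these bounded ranges, $x$ is Lipschitz in $e^{-x}$.

We can therefore choose $\gamma$, with $1/\gamma$ bounded, so that errors of
$8\gamma$ keep a weight of at most $\Lambda$ below $\Lambda+1$ and change
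$\widetilde\Phi$ by at most $\eta$. Apply Lemma~\ref{lem:assign} to every shape.
Discard the plans of weight above $\Lambda+1$, compute the rational number
$\widehat\Phi$ exactly for the others, and return the best. The loss is at most
$\eta+\eta+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\pi_2$ be the plan found in Lemma~\ref{lem:find}. Return $\pi_2^+$ and
$v=z_0+\widehat\Phi(\pi_2)-\eta$. Lemma~\ref{lem:score} gives
$v\le\val_1(\pi_2^+)$. If the cost of $\pi$ never exceeds $L$, then
Lemmas~\ref{lem:score}, \ref{lem:pool}, \ref{lem:plan}, and~\ref{lem:find} give
\[
 \val_1(\pi)\le z_0+\Phi(\pi)+2\eta
 \le z_0+\widehat\Phi(\pi_2)+(2+5+1+3)\eta=v+12\eta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:r}: Reusable boxes}\label{sec:reuseproof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We generate candidate batches and accept one only after verifying it. It
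suffices to show that some candidate is accepted whenever a feasible
$\vec a^\star$ has $f_\tau(\vec a^\star)\ge K(\vec a^\star)$. In that case
$T\le K(\vec a^\star)\le V_{\max}$. By trying polynomially many powers of two as
the unit, we may assume $K(\vec a^\star)\in[1/2,1]$.

\emph{Reducing the dimension.}
Let $\eta=\eps/44$, $J=1/\eta^2$, $d=J+1$, and $t_j=\tau+j\eta$. Give type $i$
the vector $h_i\in[0,\infty]^d$ with $h_{i0}=\phi_i(t_J)$ and
$h_{ij}=-\ln F_i(t_j)$ for $j\in[J]$. Write $h(\vec a)=\sum_ia_ih_i$, and
similarly for other families of vectors. The function
\[
 \Xi(y)=\min\Bigl\{1,\ y_0+\eta\sum_{j=1}^J(1-e^{-y_j})\Bigr\}
\]
is monotone and concave, vanishes at $0$, and is $(2/\eta)$-Lipschitz in the
maximum norm. For every $\vec a$,
\begin{equation}\label{eq:xi}
 \min\{1,f_\tau(\vec a)\}-\eta\ \le\ \Xi(h(\vec a))\ \le\ f_\tau(\vec a)+\eta .
\end{equation}
To see this, note that $\eta\sum_{j=1}^J\Pr[X_{\vec a}>t_j]$ underestimates
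$\int_\tau^{t_J}\Pr[X_{\vec a}>t]\,dt$ by at most $\eta$, and that
$f_{t_J}(\vec a)\le h(\vec a)_0$. This gives the left inequality. If
$\Pr[X_{\vec a}>t_J]>\eta$, then $f_\tau(\vec a)\ge1$. Otherwise, counting each
sample only when all the others are at most $t_J$ shows that
$f_{t_J}(\vec a)\ge(1-\eta)h(\vec a)_0$. In both cases
$f_\tau(\vec a)\ge(1-\eta)\Xi(h(\vec a))$, which gives the right inequality.

Choose rationals $x_{ij}$ between $1-\eta$ and $1$ times
$\min\{h_{ij},1/\eta\}$. Let $y^\star$ be $x(\vec a^\star)$ with each coordinate
capped at $1/\eta$. Capping lowers $\Xi$ by at most $e^{-1/\eta}/\eta\le\eta$,
and scaling by $1-\eta$ lowers it by at most $\eta$. So \eqref{eq:xi} gives
$\Xi(y^\star)\ge K(\vec a^\star)-3\eta$.

\emph{Splitting the batch.}
Let $\gamma=\eta^2$, $\zeta=\gamma/(d+1)$, and $s=d/(\eta\zeta)$. Let $\bar x_i$
be $x_i$ with entries capped at $\zeta$. Let $\hat x_i$ be $x_i$ with entries
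rounded down to multiples of $\gamma/s$. For each coordinate, mark the
$1/(\eta\zeta)$ samples of $\vec a^\star$ with the largest entries, or all samples
if there are fewer. Write $\vec a^\star=\vec a'+\vec a''$, where $\vec a'$
consists of the at most $s$ marked samples. In each coordinate, either the marked
samples contribute at least $1/\eta$, or all unmarked entries are at most
$\zeta$. Hence, coordinatewise,
\[
 \hat x(\vec a')+\bar x(\vec a'')\ge y^\star-\gamma .
\]

\emph{The candidates.}
Enumerate all multisets of at most $\min\{s,k\}$ of the vectors $\hat x_i$.
Realize each by a multiplicity vector $\vec b$, using the cheapest type for each
vector. Also enumerate all $y\in(\gamma\mathbb Z\cap[0,1/\eta])^d$. There are
$2^{\poly(1/\eps)}$ pairs $(\vec b,y)$. For each, solve
\[
 \min\Bigl\{\sum_ic_iz_i:\ \vec z\ge0,\quad \|\vec z\|_1\le k-\|\vec b\|_1,\quad
 \hat x(\vec b)+\bar x(\vec z)\ge y-\gamma\Bigr\}.
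\]
If the program is feasible, take a basic optimal solution and form the candidate
$\vec a=\vec b+\lfloor\vec z\rfloor$, which respects the capacity. A basic
solution has at most $d+1$ nonzero entries, so $x(\vec a)\ge y-2\gamma$.

Consider the multiset of $\vec a'$, and the $y$ obtained by rounding $y^\star$
down. Then $\vec a''$ is feasible for the program. The candidate thus has
$K(\vec a)\le K(\vec a^\star)$ and $x(\vec a)\ge y^\star-3\gamma$. By
\eqref{eq:xi},
\[
 f_\tau(\vec a)\ge\Xi(x(\vec a))-\eta\ge\Xi(y^\star)-7\eta\ge K(\vec a^\star)-10\eta .
\]
For each candidate, compute a lower estimate of $f_\tau(\vec a)$ with error at
most $\eta$, by repeated squaring with polynomially many bits. Accept if the
estimate is at least $(1-\eps/2)K(\vec a)$. The zero vector is rejected since
$T>0$. The candidate above is accepted, because
$K(\vec a^\star)-11\eta\ge(1-22\eta)K(\vec a^\star)$.
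\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
Decrease $\eps$ so that $1/\eps$ is an integer. If $\OPT_1>0$, then by
Fact~\ref{fact:index} the test returns a batch for every $\tau\in[0,\OPT_1]$. So
if it returns none at $\tau=0$, the empty policy is optimal. Otherwise bisect
$[0,V_{\max}]$. Move the lower end up when the test returns a batch, and move the
upper end down when it does not. The upper end stays at least $\OPT_1$. After
polynomially many steps we have $\tau\ge\OPT_1-\eps T/2$ and a batch with
$f_\tau(\vec a)\ge(1-\eps/2)K(\vec a)$. In particular
$p=\Pr[X_{\vec a}>\tau]>0$. Repeat $\vec a$ until its value exceeds $\tau$. This
takes $1/p$ rounds in expectation, so
\[
 \val_{1-\eps}(\widehat\pi)=\tau+\frac{f_\tau(\vec a)-(1-\eps)K(\vec a)}{p}
 \ge\tau+\frac{\eps T}{2}\ge\OPT_1 .\qedhere
\]
\end{proof}

\paragraph{AI Disclosure.}
This paper, including its proofs, was produced by an AI system and has not been
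independently refereed.

\appendix
\section{Additional Structural Details}\label{app:structure}

\subsection{Proof of Lemma~\ref{lem:chunk}: Chunking}

\begin{proof}
The chunked rule opens a run exactly when the index rule opens its first box. So
it opens all of $\Oind$, and every opened run except the last is contained in
$\Oind$. The last run is a singleton or has weight at most $b$. The opened weight
is therefore at most $w(\Oind)+b$. Any two consecutive runs together weigh more
than $b$. If $r$ runs are opened, then $\lfloor(r-1)/2\rfloor\,b\le w(\Oind)$,
and so $r\le2w(\Oind)/b+2$. Each run costs at most its weight plus one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}: Core reduction}

\begin{proof}
Set
\[
 D=4/\eps+2,\qquad A=2D/\eps,\qquad s=12A/\eps,\qquad \delta=A/s^4,\qquad L=2s^4,
\]
and let $Z=\kappa_{[n]}$. Call the $(4/\eps)$-chunked rule the \emph{fallback}.
We have $(1-\eps)(1+\eps/2)\le1-\eps/2$. By Lemma~\ref{lem:chunk} and
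Fact~\ref{fact:weitz}, the fallback on $U$ from incumbent $m$ therefore has
$(1-\eps)$-discounted value at least
\begin{equation}\label{eq:fallback}
 \E[m\vee\kappa_U]-D+\tfrac{\eps}{2}\,\E\,w(\Oind).
\end{equation}
Let $\pi^\star$ be a deterministic policy attaining $\OPT_{1+\eps}$, and let
$C^\star$ be its expected cost. By Fact~\ref{fact:weitz},
\begin{equation}\label{eq:upper}
 \OPT_{1+\eps}=\val_1(\pi^\star)-\eps C^\star\le\E Z-\eps C^\star .
\end{equation}
Compute the expected weight $\omega$ opened by the index rule on $[n]$ from
incumbent $0$. If $\omega\ge A$, return the fallback, which suffices by
\eqref{eq:fallback} and \eqref{eq:upper}. Assume from now on that $\omega<A$.

\emph{The tame instance.}
Let $\tau\ge0$ be the least number with $\Pr[Z\le\tau]\ge\delta$. Then
$\Pr[Z<\tau]\le\delta$. Define
\[
 P=\{i:\sigma_i>\tau\},\qquad \theta=(\tau-D)^+,\qquad \rho=\E(\tau-Z)^+ .
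\]
The new instance has values $V_i'=(V_i-\theta)^+$ and unchanged costs. Write
$\val'$ for values in it. The event $\{Z\le\tau\}$ equals $\{X_P\le\tau\}$, and
on this event the index rule opens all of $P$. Thus $\delta\,w(P)\le A$, which
gives $w(P)\le s^4$ and $K(P)\le L$. Since $\tau\le\theta+D\le\theta+L$, we have
$\Pr[X_P'\le L]\ge\delta\ge1/L$. For $i\notin P$, we have
$\E(V_i'-L)^+\le\phi_i(\tau)\le w_i$. So the new instance is $L$-tame. Request an
$(\eps/2)$-solution $(\pi',v)$.

\emph{Translating the solution.}
Let $\bar\pi$ run $\pi'$, and let $M$ be the best original value observed. If
$M<\theta$, then $\bar\pi$ continues with the fallback on the unopened boxes. In
that case $\theta=\tau-D$. By \eqref{eq:fallback}, the continuation is worth at
least the conditional expectation of $Z-D$, and $Z-D\ge\theta-(\tau-Z)^+$. Hence
\begin{equation}\label{eq:translate}
 \val_{1-\eps}(\bar\pi)\ge\E[M\vee\theta]-\rho-\E[C_{\pi'}]
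 =\val_1'(\pi')+\theta-\rho\ge v+\theta-\rho .
\end{equation}
The empty policy, the fallback, and $\bar\pi$ thus have the computable lower
bounds $0$, $\E Z-D$, and $v+\theta-\rho$ on $\val_{1-\eps}$. Return the policy
with the largest bound. The first bound suffices if $\pi^\star$ is empty. The
second suffices if $C^\star\ge A$, by \eqref{eq:upper}. It remains to show that
the third suffices when $1\le C^\star<A$.

\emph{A benchmark of bounded cost.}
Let $\pi^\circ$ follow $\pi^\star$ as long as the total cost stays at most $s^3$.
Let $O$, $M$, and $C$ be the opened set, best value, and cost of this first part.
Let $\mathcal E$ be the event that $\pi^\star$ is interrupted, so that
$\Pr[\mathcal E]\le A/s^3$. On $\mathcal E$, the policy $\pi^\circ$ finishes with
the $s^2$-chunked rule on $P\setminus O$ from incumbent $M\vee\theta$. Since
$w(P)\le s^4$, Lemma~\ref{lem:chunk} shows that this part costs at most
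$3s^2+2$ more than the weight opened by the index rule. The total cost is always
at most $s^3+s^4+3s^2+2\le L$. We can run $\pi^\circ$ in the new instance by
sampling each opened $V_i$ conditionally on $V_i'$. Therefore
$v\ge\val_1'(\pi^\circ)-\eps/2$.

Let $\bar M=M\vee Z$ on $\mathcal E$, and $\bar M=M$ otherwise. Applying
Fact~\ref{fact:weitz} at the interruption gives
$\val_1(\pi^\star)\le\E[\bar M-C]$. Next, $Z\le\kappa_P\vee\tau$ and
$\tau\le\theta+D$ imply
$M\vee\theta\vee\kappa_{P\setminus O}\ge(M\vee Z\vee\theta)-D$. By the equality
case of Fact~\ref{fact:weitz},
\begin{equation}\label{eq:bench}
 \val_1'(\pi^\circ)+\theta\ \ge\ \E[(\bar M\vee\theta)-C]-(3s^2+2+D)\,A/s^3 .
\end{equation}

\emph{Accounting for $\rho$.}
On every run,
\begin{equation}\label{eq:floor}
 \bar M+(\tau-Z)^+\le(\bar M\vee\theta)+\one\{Z<\tau\}\bigl(D+(M-Z)^+\bigr).
\end{equation}
This is clear when $Z\ge\tau$. Otherwise it follows from $\bar M-Z\le(M-Z)^+$ and
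$\tau\le\theta+D$. Moreover, $(M-Z)^+\le\sum_{i\in O}(V_i-\sigma_i)^+$. If
$\sigma_i\ge\tau$, the term of box $i$ vanishes on $\{Z<\tau\}$. If
$\sigma_i<\tau$, the event $\{Z<\tau,\ i\in O\}$ does not depend on $V_i$, and
\eqref{eq:na} applies. Thus
\[
 \E[\one\{Z<\tau\}(M-Z)^+]\le\E[\one\{Z<\tau\}\,w(O)]\le s^3\delta .
\]
Take expectations in \eqref{eq:floor} and combine with \eqref{eq:bench}. Using
$D+2\le s$,
\[
 \val_1'(\pi^\circ)+\theta-\rho
 \ \ge\ \val_1(\pi^\star)-\frac{(3s^2+2+D)A}{s^3}-\frac{(s^3+D)A}{s^4}
 \ \ge\ \val_1(\pi^\star)-\frac{6A}{s}.
\]
Since $6A/s=\eps/2$ and $C^\star\ge1$, we conclude that
$v+\theta-\rho\ge\val_1(\pi^\star)-\eps\ge\OPT_{1+\eps}$. Together with
\eqref{eq:translate}, this proves the theorem.
\end{proof}

\end{document}
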